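\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{tr}}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Device-independent certification of maximal randomness\\ with the fewest measurement settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many measurement settings are needed to certify, device-independently, the maximum of $2\log_2 d$ bits of local randomness from a pair of $d$-level systems. Counting all settings of both parties, the minimum is seven for $d=2$ and five for every $d\geq3$. It is attained with a maximally entangled state. Earlier protocols use eight settings for qubits and about $d^4/2$ settings in general. We also prove that two qubits with at most six settings cannot certify more than $\log_2 3$ bits.
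\end{abstract}

\maketitle

\section{Introduction}
The statistics of a Bell experiment can guarantee that a measurement outcome is unknown to everybody, including whoever built the apparatus \cite{Colbeck,Pironio}. The amount of such device-independent (DI) randomness is limited by the dimension of the entangled systems. An extremal positive operator-valued measure (POVM) on a $d$-level system has at most $d^2$ outcomes \cite{DAriano}, so one party can certify at most $2\log_2d$ bits. Ac\'in \emph{et al.}\ \cite{Acin} reached this limit for qubits. Andersson \emph{et al.}\ \cite{Andersson} reached it with fewer settings by means of Gisin's elegant Bell inequality (EBI) \cite{Gisin}, and Farkas \emph{et al.}\ \cite{Farkas} reached it in every dimension.

These results leave two questions about the size of the experiment. (i) Can two bits be certified from one ebit with fewer settings than in the EBI protocol? This was asked at the end of Ref.~\cite{Andersson}. (ii) How must the number of settings grow with $d$? Here we answer both by finding the exact minimum in every dimension. For qubits, one setting can be saved and no more. For $d\geq3$, five settings are necessary and sufficient, so the number does not grow at all.

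\section{The number of settings}
We count the settings of both parties, including the one that generates the random numbers. The analytic qubit protocol of Ref.~\cite{Acin} has ten settings, as does its extension to partially entangled qubits \cite{Woodhead}. The EBI protocol has $4+4=8$. The protocol of Ref.~\cite{Farkas} has $d^2(d^2-1)/2+1$ settings on one side and $d^2$ on the other, which makes $46$ for qutrits. An earlier qutrit protocol \cite{Borkala} relies on an extended Bell scenario.

Related tasks have been treated with fewer settings. Two settings per party certify $\log_2d$ local bits \cite{Sarkar}. If the outcomes of \emph{both} parties are collected, $2\log_2d$ bits can be certified with two settings on one side and $d^2+1$ on the other \cite{FMA}; see also Ref.~\cite{Perito}.

A constant number of settings would be impossible according to Corollary~1 of Ref.~\cite{Ioannou}, which limits the randomness to $\log_2(2d+1)$ bits when the other party has two $d$-outcome settings. Our protocols are counterexamples to that statement for all $d\geq3$. Its proof projects the generalized Bloch vectors of a POVM onto a subspace, and this need not preserve positivity in dimension three or higher.

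\section{Scenario}
Alice has $m_A$ settings. One of them, $R=\{R_a\}$, generates the random numbers, and the others are called $A_k$. Bob has $m_B$ settings $B_l$. Each setting may have any finite number of outcomes. The \emph{behavior} $P$ is the table of all joint outcome probabilities. A \emph{realization} of $P$ consists of a state $\ket\psi\in\H_A\otimes\H_B\otimes\H_E$, shared with an adversary Eve, and local POVMs that reproduce $P$. Eve's local guessing probability is
\begin{equation}
G(P)=\sup\sum_a\bra\psi R_a\otimes\1\otimes F_a\ket\psi ,
\end{equation}
where the supremum is over all realizations, of any dimension, and all POVMs $F$ of Eve. The behavior certifies $-\log_2G(P)$ bits.

We call $P$ a \emph{two-qudit behavior} if it has some realization with $\dim\H_A=\dim\H_B=d$. This describes the resources of honest devices and places no restriction on Eve.

\begin{theorem}
(a) One ebit yields a behavior with $m_A=4$, $m_B=3$, and $G=1/4$. Every two-qubit behavior with $m_A+m_B\leq6$ has $G\geq1/3$.

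(b) For every $d\geq3$, a maximally entangled pair of qudits yields a behavior with $m_A=3$, $m_B=2$, and $G=1/d^2$. Every two-qudit behavior with $m_A\leq2$ or $m_B\leq1$ has $G\geq1/(d^2-1)$.
\end{theorem}

The protocols are described in Sec.~\ref{sec:tests} and proved secure in Secs.~\ref{sec:proof} and \ref{sec:povms}. The lower bounds are proved in Sec.~\ref{sec:lower}.

\section{Tests}\label{sec:tests}
As in Ref.~\cite{Andersson}, there is one test for the source and one for the device that performs $R$. Both are modeled on a \emph{reference experiment} with the state $\ket{\phi_d}=\sum_m\ket{mm}/\sqrt d$, which satisfies $M^T\otimes\1\ket{\phi_d}=\1\otimes M\ket{\phi_d}$. We label the outcomes of $A_k$ and $B_l$ by real numbers and use the same symbols for the corresponding observables.

\paragraph*{A test for a qubit source.}
The settings $A_1,A_2,A_3$ and $B_1,B_2,B_3$ have outcomes $\pm1$. With $E_{k,l}=\langle A_kB_l\rangle$, the test is passed if
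\begin{equation}\label{qubittest}
S\equiv2\sum_{k\neq l}E_{k,l}-\sum_kE_{k,k}=9,\qquad E_{1,1}=-\tfrac13 .
\end{equation}
In the reference experiment, $(B_1,B_2,B_3)$ are the Pauli operators $(X,Y,Z)$, and $A_k=\sum_lO_{kl}B_l^T$ with the orthogonal matrix $O_{kl}=\frac23-\delta_{kl}$. Then $E_{k,l}=O_{kl}$, so Eq.~\eqref{qubittest} holds.

\paragraph*{A test for a qudit source.}
For $d\geq3$, both of Bob's settings have the $d$ distinct outcomes
\begin{equation}
\lambda_k=2\cos(\varphi+k\theta),\qquad k\in\mathbb Z_d,\qquad\theta=\frac{2\pi}d,\qquad
\varphi=\begin{cases}\pi/2,&d=3,\\ \pi/(4d),&d\geq4.\end{cases}
\end{equation}
For $d\geq4$, let $X\ket m=\ket{m+1}$ and $Z\ket m=\omega^m\ket m$, where $\omega=e^{i\theta}$. Bob's reference observables are
\begin{equation}\label{fourier}
B_1=e^{i\varphi}Z+e^{-i\varphi}Z^\dagger,\qquad B_2=e^{i\varphi}X+e^{-i\varphi}X^\dagger ,
\end{equation}
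so he measures the computational basis and the Fourier basis. For $d=3$, take a basis $\ket+,\ket0,\ket-$ and define, for $0\leq r\leq1$,
\begin{equation}\label{family}
\begin{aligned}
\ket u&=\sqrt{\tfrac{1+r}2}\,\ket++\sqrt{\tfrac{1-r}2}\,\ket-,&\qquad D_1&=\ket u\bra0+\ket0\bra u,\\
\ket v&=\sqrt{\tfrac{1+r}2}\,\ket+-\sqrt{\tfrac{1-r}2}\,\ket-,&D_2&=i\ket v\bra0-i\ket0\bra v .
\end{aligned}
\end{equation}
Note that $\langle u|v\rangle=r$. Bob's reference observables are $B_l=\sqrt3D_l$ with $r=1/8$.

In either case, fix $t$ with $0<4t<\min_{k\neq l}|\lambda_k-\lambda_l|$. Alice's reference observables are
\begin{equation}
A_1=(B_1+tB_2)^T,\qquad A_2=(B_1-tB_2)^T ,
\end{equation}
and her outcomes are their eigenvalues. The test is passed if the four distributions $P(a,b|A_k,B_l)$ agree with those of the reference experiment.

\paragraph*{A test for the measurement device.}
The reference POVM is $R_a=\proj{\alpha_a}^T/d$. Here the $\ket{\alpha_a}$ are $d^2$ unit vectors such that
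\begin{equation}\label{bic}
\sum_a\proj{\alpha_a}=d\1\quad\text{and the projectors $\proj{\alpha_a}$ are linearly independent.}
\end{equation}
Such POVMs are extremal, and are called balanced informationally complete in Ref.~\cite{Farkas}. We choose the vectors together with operators $H_a=\sum_lh_{a,l}(B_l)$, where the $h_{a,l}$ are real functions, so that for Bob's reference observables
\begin{equation}\label{ground}
H_a\geq0,\qquad\ker H_a=\mathbb C\ket{\alpha_a}.
\end{equation}
The test is passed if
\begin{equation}\label{devicetest}
\sum_a\langle R_aH_a\rangle=\sum_{a,l,b}h_{a,l}(b)\,P(a,b|R,B_l)=0 .
\end{equation}
The reference experiment passes it by Eq.~\eqref{ground}. This test extends the penalty terms of Refs.~\cite{Acin,Farkas}, in which Bob has a separate setting for each outcome $a$.

For qubits we take $H_a=\1-N_a$ with
\begin{equation}\label{Ns}
N_1=\frac{2B_1+B_2}{\sqrt5},\quad N_2=\frac{B_2+2B_3}{\sqrt5},\quad
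N_3=-\frac{B_1+2B_2}{\sqrt5},\quad N_4=-\frac{B_1+2B_3}{\sqrt5}.
\end{equation}
In the reference experiment $\proj{\alpha_a}=(\1+N_a)/2$. The four Bloch vectors sum to zero and span $\R^3$, which gives Eq.~\eqref{bic}. The operators $H_a$ for $d\geq3$ are constructed in Sec.~\ref{sec:povms}.

\section{Proof}\label{sec:proof}
Consider any realization that passes both tests. By Naimark's theorem, we may take the measurements of Alice and Bob to be projective. We will show that every POVM $F$ of Eve satisfies
\begin{equation}\label{goal}
P(a,e|R,F)=P(e|F)/d^2,
\end{equation}
which implies $G=1/d^2$. Like Ref.~\cite{Farkas}, we work with the irreducible representations of Bob's observables.

\subsection{Reduction to blocks}\label{sec:blocks}
We will see that the source test provides Hermitian operators $\tilde A_l$ on $\H_A$ with
\begin{equation}\label{mirror}
B_l\ket\psi=\tilde A_l\ket\psi\quad\text{for all }l .
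\end{equation}
Assume this for now, and put $\sigma_e=\Tr_{AE}(F_e\proj\psi)$. Then
\begin{equation}
B_l\sigma_e=\Tr_{AE}\big(F_e\tilde A_l\proj\psi\big)=\Tr_{AE}\big(F_e\proj\psi\tilde A_l\big)=\sigma_eB_l .
\end{equation}
In particular, Bob's state $\rho=\sum_e\sigma_e$ commutes with every $B_l$. Its nonzero eigenvalues have finite multiplicity. Its support is therefore an orthogonal sum of finite-dimensional \emph{blocks} $\mathcal K_j$, on each of which $\rho$ is a multiple of the identity and the $B_l$ act irreducibly. Let $w_j>0$ be the weight of $\mathcal K_j$ in $\rho$. For a polynomial $Q$ in the $B_l$,
\begin{equation}
\tau(Q)\equiv\bra\psi Q\ket\psi=\sum_jw_j\,\frac{\Tr Q|_{\mathcal K_j}}{\dim\mathcal K_j}.
\end{equation}
Thus $\tau$ is cyclic, and $Q\ket\psi=0$ implies that $Q$ vanishes on every block.

Call a block \emph{ideal} if, in some orthonormal basis, the $B_l$ are all equal to the reference observables or all equal to their complex conjugates. We claim that Eq.~\eqref{goal} follows from this condition:
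\begin{quote}
$(\ast)$ There are bounded real numbers $c_j$ with $\sum_jw_jc_j=0$ such that $c_j=0$ on ideal blocks, while on every other block $H_a+c_j\1$ is positive definite for all $a$.
\end{quote}
To see this, let $\sigma^j_{a,e}\geq0$ be the compression of $\Tr_{AE}(R_aF_e\proj\psi)$ to $\mathcal K_j$. Equation~\eqref{devicetest} and $(\ast)$ give
\begin{equation}
\sum_{a,e,j}\Tr\big[\sigma^j_{a,e}(H_a+c_j\1)\big]=0 .
\end{equation}
Every term is nonnegative, so every term vanishes. A block that is not ideal would then have zero weight, so all blocks are ideal. By Eq.~\eqref{ground}, $\sigma^j_{a,e}=p^j_{a,e}\proj{\alpha_a}$, with all $\ket{\alpha_a}$ conjugated if the block is.

The sum $\sum_a\sigma^j_{a,e}$ is the compression of $\sigma_e$. It commutes with the $B_l$, so by Schur's lemma it is a multiple of the identity. By Eq.~\eqref{bic}, $p^j_{a,e}$ does not depend on $a$. Summing over $j$ gives Eq.~\eqref{goal}.

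It remains to derive Eq.~\eqref{mirror} and $(\ast)$ from the source test.

\subsection{Qubits}
Put $\hat A_k=\sum_lO_{kl}B_l$. Since $O$ is orthogonal, $\sum_k\hat A_k^2=3\1$, and
\begin{equation}
\sum_k\big\|(A_k-\hat A_k)\ket\psi\big\|^2=6-\tfrac23S=0 .
\end{equation}
Hence $A_k\ket\psi=\hat A_k\ket\psi$, and inverting $O$ gives Eq.~\eqref{mirror}. Moreover, $\hat A_k^2\ket\psi=A_k^2\ket\psi=\ket\psi$. For $k=1$ this says that $2\{B_2,B_3\}=\{B_1,B_2\}+\{B_1,B_3\}$ on every block, and $k=2,3$ give the cyclic permutations. The three anticommutators therefore coincide. Since $\{B_k,B_l\}$ commutes with $B_k$ and $B_l$, their common value commutes with all three observables. Thus on $\mathcal K_j$
\begin{equation}
\{B_k,B_l\}=2g_j\1\quad(k\neq l),\qquad|g_j|\leq1 .
\end{equation}
The value $S=9$ leaves the numbers $g_j$ undetermined, as in the weak self-tests of Kaniewski \cite{Kaniewski}. However, $E_{1,1}=\tau(\hat A_1B_1)=(4\sum_jw_jg_j-1)/3$, so $\sum_jw_jg_j=0$.

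The operators in Eq.~\eqref{Ns} all have the same square, $N_a^2=(1+4g_j/5)\1$. With $c_j=2g_j/5$ we obtain
\begin{equation}
H_a+c_j\1=\tfrac12(\1-N_a)^2 .
\end{equation}
If $g_j\neq0$, then $1$ is not an eigenvalue of $N_a$, and this operator is positive definite. If $g_j=0$, the $B_l$ are an irreducible triple of anticommuting involutions. They are then equivalent to $(X,\pm Y,Z)$, and the block is ideal. This proves $(\ast)$.

\subsection{Two cubic relations}\label{sec:cubic}
Let $d\geq3$. In the sum
\begin{equation}
\big\|(A_1-B_1-tB_2)\ket\psi\big\|^2+\big\|(A_2-B_1+tB_2)\ket\psi\big\|^2
\end{equation}
the terms containing $\{B_1,B_2\}$ cancel. What remains is determined by the tested probabilities, so the sum has its reference value, zero. Hence
\begin{equation}\label{pm}
A_1^n\ket\psi=(B_1+tB_2)^n\ket\psi,\qquad A_2^n\ket\psi=(B_1-tB_2)^n\ket\psi
\end{equation}
for $n=1$, and then for all $n$ because Alice's operators commute with Bob's. This gives Eq.~\eqref{mirror}. It also shows that, on every block, each eigenvalue of $B_1\pm tB_2$ is an eigenvalue of the corresponding reference operator.

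Now define the Hermitian operator
\begin{equation}
W_1=B_1^2B_2+B_2B_1^2-2\cos\theta\,B_1B_2B_1-4\sin^2\theta\,B_2 ,
\end{equation}
and define $W_2$ by exchanging $B_1$ and $B_2$. The equations $W_1=W_2=0$ are an instance of the Askey--Wilson relations \cite{Zhedanov}. Let $\Pi_k$ project onto the eigenspace of $B_1$ with eigenvalue $\lambda_k$. From $\lambda_{k+1}+\lambda_{k-1}=2\lambda_k\cos\theta$ and $\lambda_{k+1}\lambda_{k-1}=\lambda_k^2-4\sin^2\theta$ we get
\begin{equation}\label{neighbors}
\Pi_kW_1\Pi_l=(\lambda_l-\lambda_{k+1})(\lambda_l-\lambda_{k-1})\,\Pi_kB_2\Pi_l .
\end{equation}
So $W_1=0$ means that $B_2$ connects only neighboring eigenspaces of $B_1$, and likewise for $W_2$. The pair in Eq.~\eqref{fourier} therefore satisfies both relations. So does the reference pair for $d=3$, as one sees by comparing coefficients in $(xD_1+yD_2)^3=(x^2+y^2)(xD_1+yD_2)$, which holds for all real $x,y$.

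The tested probabilities determine $\tau(W_1^2)$. Indeed, write $\bar A_n=(A_1^n+A_2^n)/2$. Equation~\eqref{pm} and the cyclicity of $\tau$ give
\begin{subequations}\label{moments}
\begin{align}
\langle\bar A_2B_1^i\rangle&=\tau(B_1^{i+2})+t^2\tau(B_1^iB_2^2),\\
\langle\bar A_2B_2^i\rangle&=\tau(B_1^2B_2^i)+t^2\tau(B_2^{i+2}),\\
\langle\bar A_3B_1^i\rangle&=\tau(B_1^{i+3})+t^2\tau(2B_1^{i+1}B_2^2+B_1^iB_2B_1B_2),\\
\langle\bar A_4B_1^2\rangle&=\tau(B_1^6)+t^4\tau(B_1^2B_2^4)+t^2\tau(3B_1^4B_2^2+2B_1^3B_2B_1B_2+B_1^2B_2B_1^2B_2).
\end{align}
\end{subequations}
The left-hand sides and the numbers $\tau(B_l^i)$ are observed. Solving the equations in order determines $\tau(B_1^mB_2B_1^nB_2)$ whenever $m+n\leq4$, and $\tau(W_1^2)$ is a linear combination of these. It must therefore have its reference value, zero. The same reasoning applies to $W_2$, since $A_1$ and $-A_2$ act on $\ket\psi$ as $tB_2\pm B_1$. We conclude that $W_1=W_2=0$ on every block.

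Fix a block. By Eq.~\eqref{neighbors}, $B_2=\sum_k(S_k+S_k^\dagger)$ with $S_k=\Pi_{k+1}B_2\Pi_k$. Put $s_k=\sin(\varphi+k\theta)$, which is never zero. Using $\lambda_k-\lambda_{k\pm1}\cos\theta=\pm2s_{k\pm1}\sin\theta$ and $\lambda_k\sin\theta=s_{k+1}-s_{k-1}$, the equation $\Pi_kW_2\Pi_k=0$ becomes
\begin{equation}
s_{k+1}(S_k^\dagger S_k-\Pi_k)=s_{k-1}(S_{k-1}S_{k-1}^\dagger-\Pi_k).
\end{equation}
Multiply by $s_k$ and sum over $k$ to obtain two expressions for one Hermitian operator,
\begin{equation}
\Omega=\sum_ks_ks_{k+1}(S_k^\dagger S_k-\Pi_k)=\sum_ks_ks_{k+1}(S_kS_k^\dagger-\Pi_{k+1}).
\end{equation}
They show that $S_k\Omega=\Omega S_k$. Thus $\Omega$ commutes with $B_1$ and $B_2$, and $\Omega=\gamma\1$ for some real $\gamma$. Consequently
\begin{equation}\label{nk}
S_k^\dagger S_k=n_k\Pi_k,\qquad S_kS_k^\dagger=n_k\Pi_{k+1},\qquad n_k=1+\frac{\gamma}{s_ks_{k+1}} .
\end{equation}

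Each nonzero $S_k$ is therefore proportional to a unitary map between neighboring eigenspaces. If no $S_k$ vanishes, pick an eigenvector of $S_{d-1}\cdots S_0$ in the range of $\Pi_0$. Otherwise pick any eigenvector of $B_1$. In both cases, repeated application of the $S_k$ and $S_k^\dagger$ generates an invariant subspace with at most one dimension in each eigenspace. By irreducibility, the eigenvalues of $B_1$ on the block are simple and their indices are consecutive modulo $d$. Also $\Tr B_2=0$, since $B_2$ has zero diagonal. Exchanging the two observables shows that $B_2$ has simple eigenvalues and that $\Tr B_1=0$.

\subsection{Dimension four and higher}
The sum of $L$ consecutive eigenvalues is
\begin{equation}
\lambda_k+\dots+\lambda_{k+L-1}=2\cos\Big(\varphi+\frac{(2k+L-1)\pi}d\Big)\frac{\sin(L\pi/d)}{\sin(\pi/d)} .
\end{equation}
For $\varphi=\pi/(4d)$ and $0<L<d$, this is not zero. Every block thus has dimension $d$, and both $B_1$ and $B_2$ have each $\lambda_k$ as an eigenvalue exactly once.

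By Weyl's inequality, $B_1\pm tB_2$ has exactly one eigenvalue in each of the disjoint intervals $[\lambda_k-2t,\lambda_k+2t]$. The same is true of the reference operators. By the remark after Eq.~\eqref{pm}, the spectra on the block equal the reference spectra. Comparing the traces of $(B_1+tB_2)^4+(B_1-tB_2)^4$, we find that
\begin{equation}\label{quartic}
\tfrac14\Tr(4B_1^2B_2^2+2B_1B_2B_1B_2)=\sum_kn_k(\lambda_k^2+\lambda_k\lambda_{k+1}+\lambda_{k+1}^2)
\end{equation}
has the same value as in the reference experiment, where all $n_k=1$. Now
\begin{equation}
\lambda_k^2+\lambda_k\lambda_{k+1}+\lambda_{k+1}^2=4\sin^2\theta+4(1+2\cos\theta)(\cos\theta-s_ks_{k+1}).
\end{equation}
Furthermore $\sum_k1/(s_ks_{k+1})=0$, because $\sin\theta/(s_ks_{k+1})=\cot(\varphi+k\theta)-\cot(\varphi+k\theta+\theta)$. The right-hand side of Eq.~\eqref{quartic} therefore differs from its reference value by $-4d(1+2\cos\theta)\gamma$. For $d\geq4$ this forces $\gamma=0$.

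With all $n_k=1$, we can choose the phases of the eigenvectors of $B_1$ so that $B_2=e^{i\varphi'}X+e^{-i\varphi'}X^\dagger$. Conjugation by $Z$ shifts $\varphi'$ by $\theta$. The eigenvalue $2\cos\varphi'$ is one of the $\lambda_k$, so we may take $\varphi'=\pm\varphi$. Every block is thus ideal, and $(\ast)$ holds with $c_j=0$.

\subsection{Dimension three}
For $d=3$ we have $1+2\cos\theta=0$, and a free parameter survives, as it did for qubits. Put $D_l=B_l/\sqrt3$. The possible eigenvalues of $D_1$ are $0,-1,1$ for $k=0,1,2$. Since $\Tr D_1=0$, the indices present in a block are $\{0\}$, $\{1,2\}$, or all three.

In the first case $D_1=D_2=0$. In the second, $D_1$ and $D_2$ are anticommuting Pauli operators. These are the two direct summands of the pair \eqref{family} at $r=1$, and we assign $r_j=1$ to both kinds of block.

In the third case, let $\ket{\epsilon_k}$ be the eigenvectors of $D_1$. Equation~\eqref{nk} gives $n_0=n_2=1-2\gamma$ and $n_1=1+4\gamma$. Define $r=r_j\geq0$ by $n_1=3r^2$. Then $n_0=n_2=3(1-r^2)/2$, and $r<1$ by irreducibility. Choose phases so that $\bra{\epsilon_0}D_2\ket{\epsilon_2}=-\bra{\epsilon_0}D_2\ket{\epsilon_1}>0$. Since $D_2$ has simple eigenvalues, $\det D_2=0$, which gives $\bra{\epsilon_1}D_2\ket{\epsilon_2}=\pm ir$. The two signs are related by complex conjugation. For the upper sign we recover the pair \eqref{family} by setting
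\begin{equation}
\ket0=\frac{\ket{\epsilon_2}-\ket{\epsilon_1}}{\sqrt2},\qquad
\ket u=\frac{\ket{\epsilon_2}+\ket{\epsilon_1}}{\sqrt2},\qquad
\ket v=r\ket u-i\sqrt{1-r^2}\,\ket{\epsilon_0}.
\end{equation}

On each of the three kinds of block, the normalized trace of $3D_1^2D_2^2-3D_1^2+\1$ equals $r_j^2$. The value of $\tau$ on this operator is fixed by Eq.~\eqref{moments}, so $\sum_jw_jr_j^2=1/64$. In Sec.~\ref{sec:qutrit} we construct the $H_a$ so that, for the pair \eqref{family},
\begin{equation}\label{tangent}
H_a+\big(r^2-\tfrac1{64}\big)\1\ \text{ is positive definite whenever }0\leq r\leq1,\ r\neq\tfrac18 .
\end{equation}
This property passes to complex conjugates and to direct summands. Hence $(\ast)$ holds with $c_j=r_j^2-1/64$.

\section{Extremal qudit POVMs}\label{sec:povms}
Two bases are far from sufficient for tomography. Nevertheless, the ground states of operators $h_1(B_1)+h_2(B_2)$ include the $d^2$ vectors that we need.

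\subsection{Dimension four and higher}
Suppose that $H\geq0$ is the sum of a real function of $Z$ and a real function of $X$, and that its kernel is spanned by a unit vector $\ket\alpha$. Let the $H_a$ be the $d^2$ conjugates of $H$ by the operators $X^jZ^k$. They have the required form and satisfy Eq.~\eqref{ground} with the vectors $X^jZ^k\ket\alpha$. Conjugation multiplies the coefficients of $\proj\alpha$ in the basis $\{X^jZ^k\}$ by distinct characters of $\mathbb Z_d^2$. Hence Eq.~\eqref{bic} holds under the familiar condition \cite{DPS}
\begin{equation}\label{fiducial}
\bra\alpha X^jZ^k\ket\alpha=\sum_m\omega^{km}\,\bar\alpha_{m+j}\alpha_m\neq0\quad\text{for all }j,k ,
\end{equation}
where $\alpha_m=\langle m|\alpha\rangle$.

For odd $d$, let $\ket{\tilde0}=\sum_m\ket m/\sqrt d$ and take $H=(1+1/\sqrt d)\1-\proj0-\proj{\tilde0}$. Then $\ket\alpha\propto\ket0+\ket{\tilde0}$, and the quantity in Eq.~\eqref{fiducial} is proportional to $\delta_{j0}+\delta_{k0}+(1+\omega^{-jk})/\sqrt d\neq0$. The resulting POVM is the least noisy joint measurement of the two bases. Carmeli \emph{et al.}\ \cite{Carmeli} showed that this measurement is unique, and that it is informationally complete for odd $d$ but not for even $d$.

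For even $d=2h\geq4$, set $g_j=e^{i\pi/4}$ and $g_{-j}=e^{-i\pi/4}$ for $0<j<h$, and $g_h=1$. For positive numbers $x_m$, consider the Hermitian operator
\begin{equation}\label{pert}
\sum_{m\neq0}\frac{\proj m}{x_m}-\varepsilon\sum_{j\neq0}g_jX^j .
\end{equation}
For small $\varepsilon$ its lowest eigenvalue is simple and of order $\varepsilon^2$. The eigenvector, scaled so that $\alpha_0=1$, has components
\begin{equation}
\alpha_m=\varepsilon x_mg_m+\varepsilon^2x_m\sum_{l\neq0,m}x_l\,g_{m-l}g_l+O(\varepsilon^3),\qquad m\neq0 .
\end{equation}
For $j=0$, the sum in Eq.~\eqref{fiducial} is $1+O(\varepsilon^2)$. For $j\neq0$, its coefficient of $\varepsilon$ is $\bar g_j(x_j+\omega^{-jk}x_{-j})$. This is a nonzero polynomial in the $x_m$ unless $j=h$ and $k$ is odd. In that case the coefficient of $\varepsilon^2$ is
\begin{equation}
-2ix_h\sum_{l\neq0,h}x_l\operatorname{Im}(g_{h-l}g_l)+(\text{terms without }x_h).
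\end{equation}
This polynomial contains the monomial $-2ix_hx_1$, so it is also nonzero. Choose positive $x_m$ at which none of these finitely many nonzero polynomials vanishes. Then Eq.~\eqref{fiducial} holds for all sufficiently small $\varepsilon>0$, and we take $H$ to be the operator \eqref{pert} minus its lowest eigenvalue.

\subsection{Dimension three}\label{sec:qutrit}
In the basis $\ket+,\ket0,\ket-$, let $V=\operatorname{diag}(e^{i\pi/4},1,e^{-i\pi/4})$ and $U=V^2$. For every $r$, conjugation by $U$ maps $(D_1,D_2)$ to $(D_2,-D_1)$, and $VD_1V^\dagger=(D_1+D_2)/\sqrt2$. Our nine vectors are $\ket-$, $U^n\ket\beta$, and $U^n\ket\alpha$ for $n=0,1,2,3$, where
\begin{equation}
\ket\beta=\frac{V(\sqrt7,\sqrt{28},2)^T}{\sqrt{39}},\qquad
\ket\alpha=\frac{(\sqrt{89},\sqrt5,-\sqrt{62})^T}{\sqrt{156}} .
\end{equation}

We first check Eq.~\eqref{bic}. Summing over $n$ removes the off-diagonal entries of the projectors. The diagonal entries add up to $(7+89,\,28+5,\,4+62)$ with the $\beta$ terms weighted by $4/39$ and the $\alpha$ terms by $1/39$, that is, to $(3,3,2)$. Adding $\proj-$ gives $3\1$.

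For linear independence, take the Fourier transform in $n$, which separates the eigenspaces of conjugation by $U$. The diagonals $(0,0,1)$, $(7,28,4)$, and $(89,5,62)$ are independent. The entries in positions $(+,0)$ and $(0,-)$ are proportional to $(\sqrt7,2)$ for $\beta$ and to $(\sqrt{89},-\sqrt{62})$ for $\alpha$. These pairs are independent, and so are their adjoints. The entry in position $(+,-)$ is nonzero and imaginary for $\beta$, and nonzero and real for $\alpha$. The projectors thus span $3+2+2+2=9$ dimensions.

Next we give three operators $L_1,L_2,L_3$, each the sum of a real function of $D_1$ and a real function of $D_2$. Put $z=r^2$ and $z_0=1/64$. We will show that the largest eigenvalue $\mu_i(z)$ of $L_i$ is strictly concave on $[0,1]$ with $\mu_i'(z_0)>0$, and that at $z_0$ it is simple, with eigenvector $\ket-$, $\ket\beta$, and $\ket\alpha$, respectively. We then take the operators
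\begin{equation}
\big(\mu_i(z_0)\1-L_i\big)/\mu_i'(z_0),
\end{equation}
together with their images under repeated substitution $(D_1,D_2)\mapsto(D_2,-D_1)$, as the $H_a$. They satisfy Eq.~\eqref{ground}. They also satisfy Eq.~\eqref{tangent}, because a strictly concave function lies strictly below its tangent away from the point of contact.

The first operator is $L_1=\1-D_1^2-D_2^2=\operatorname{diag}(-r,-1,r)$, with $\mu_1(z)=\sqrt z$.

The second is $L_2=(D_1+D_2)/\sqrt2-L_1=V(D_1-L_1)V^\dagger$. Its characteristic polynomial is $\mu(\mu^2-\mu-1-z)$, so $\mu_2(z)=(1+\sqrt{5+4z})/2$. At $z_0$, direct multiplication gives $L_2\ket\beta=\frac{13}8\ket\beta=\mu_2(z_0)\ket\beta$.

The third is $L_3=xD_1-yD_1^2+D_2^2$, with constants $x,y$ defined as follows. At $r=1/8$, write $\sqrt{156}\,\ket\alpha=\sqrt5\ket0+p\ket u+q\ket v$, and let $p'=p+q/8$ and $q'=q+p/8$ be the overlaps of this vector with $\ket u$ and $\ket v$. Explicitly,
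\begin{equation}
p,q=2\Big(\frac{\sqrt{89}}3\mp\sqrt{\frac{62}7}\Big),\qquad p',q'=\frac{3\sqrt{89}\mp\sqrt{434}}4 .
\end{equation}
All four numbers are positive, $p'<2$, and $p'q'=367/16$. Set
\begin{equation}
\mu_*=\frac{q'}q>1,\qquad y=\frac{p\,(p'q'-5/8)}{q\,(5-p'^2)}>0,\qquad x=\frac{\sqrt5\,(\mu_*-1+y)}{p'}>0 .
\end{equation}
These definitions give $xp'+\sqrt5(1-y)=\sqrt5\mu_*$, $\sqrt5x-yp'=\mu_*p$, and $q'=\mu_*q$. Together they say that $L_3\ket\alpha=\mu_*\ket\alpha$ at $z_0$.

For general $z$, use the orthonormal basis $\ket0,\ket u,\ket{u^\perp}$ in which $\ket v=\sqrt z\ket u+\sqrt{1-z}\ket{u^\perp}$. Then
\begin{equation}
L_3=\begin{bmatrix}1-y&x&0\\x&z-y&\sqrt{z(1-z)}\\0&\sqrt{z(1-z)}&1-z\end{bmatrix}.
\end{equation}
At $z_0$ the vector $\ket\alpha$ has positive coordinates in this basis. By the Perron--Frobenius theorem, $\mu_*$ is the largest eigenvalue and is simple.

To prove concavity, write $\det(\mu\1-L_3)=\chi(\mu)-z\ell(\mu)$, where
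\begin{equation}
\chi(\mu)=(\mu-1)\big[(\mu+y-1)(\mu+y)-x^2\big],\qquad\ell(\mu)=x^2-y(\mu+y-1).
\end{equation}
We have $\ell(\mu_*)=x\mu_*p/\sqrt5>0$, and hence $\chi(\mu_*)>0$. The cubic $\chi$ has three real roots, of which one is $1$ and one is below $-y$. Both lie below $\mu_*$, so its largest root $\mu_0$ does too. Since $\ell$ is decreasing, $\ell(\mu_0)>0$.

For $z>0$ the determinant is thus negative at $\mu_0$, which shows that $\mu_3(z)>\mu_0=\mu_3(0)$. It follows that $\chi$ and $\ell$ are both positive at $\mu_3(z)$, and that $z=\chi/\ell$ there. On the interval from $\mu_0$ to the zero of $\ell$, the functions $\chi$ and $1/\ell$ are nonnegative, strictly increasing, and strictly convex. So is their product. Its inverse $\mu_3$ is therefore strictly concave, with a positive derivative at $z_0$. This completes the proof that the protocols achieve $G=1/d^2$.

\section{Lower bounds}\label{sec:lower}
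Fix the numbers of settings and outcomes, and let $\mathcal C$ be the convex hull of the two-qudit behaviors. It is compact, and its extreme points are two-qudit behaviors. Eve can realize a mixture of behaviors while keeping a record of the component. Hence $G\geq1/n$ on $\mathcal C$ if every point of $\mathcal C$ is a mixture of points of $\mathcal C$ at which $R$ has at most $n$ outcomes of nonzero probability.

A two-qudit behavior has the form $\Tr(\sigma_{a|k}B_{b|l})$, where $k$ now runs over all of Alice's settings, including $R$. The operators $\sigma_{a|k}\geq0$ on $\mathbb C^d$ have a sum over $a$ that is a density operator independent of $k$. Conversely, every such family, called an assemblage, can be prepared by measuring one half of a two-qudit state \cite{HJW}.

\subsection{Three settings for Alice and two for Bob}
If either party has only one setting, the behavior is a mixture of deterministic ones and $G=1$. Suppose that $m_A=2$, and let $P$ be an extreme point of $\mathcal C$. Fix Bob's POVMs in a two-qudit realization. The assemblages that give $P$ form a closed face of the set of all assemblages, so we can choose an extreme one.

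Let this assemblage have $n_1$ nonzero elements for $R$ and $n_2$ for the other setting. If $n_1+n_2\geq d^2+2$, then the equation $\sum_at_a\sigma_{a|1}=\sum_at'_a\sigma_{a|2}$, summed over the nonzero elements, has a nonzero real solution with both sides traceless. Rescaling the elements by $1\pm\varepsilon t_a$ and $1\pm\varepsilon t_a'$ would contradict extremality. Thus $n_1\leq d^2-1$ whenever $n_2\geq2$. If $n_2=1$, the assemblage is a mixture of assemblages with one element per setting, so $n_1=1$. This proves $G\geq1/(d^2-1)$.

\subsection{Seven settings for qubits}
Tsirelson \cite{Tsirelson} observed that an extreme matrix of quantum correlators of dichotomic observables can have rank three only if there are at least seven settings. We need a counterpart that includes marginals and POVMs, and we obtain it from a second-order optimality condition. Let $d=2$ and $m_A+m_B\leq6$.

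\paragraph*{Farthest points.}
Let $P^*$ be a point of $\mathcal C$ at maximal Euclidean distance from some vector $P_0$, as in the argument of Straszewicz \cite{Straszewicz}. Then $P^*$ is extreme, and
\begin{equation}\label{growth}
f(P)\equiv2\langle P^*-P_0,\,P^*-P\rangle\geq\|P-P^*\|^2\quad\text{for all }P\in\mathcal C .
\end{equation}
Let $\mathcal D$ be the compact subset of $\mathcal C$ on which $R$ has at most three outcomes of nonzero probability. We will show that every such $P^*$ lies in $\mathcal D$. Sending $P_0$ to infinity along any ray then shows that each linear functional attains its maximum over $\mathcal C$ on $\mathcal D$. Hence $\mathcal C$ is the convex hull of $\mathcal D$, and $G\geq1/3$.

Suppose that $P^*\notin\mathcal D$. Since $P^*$ is extreme, it has a realization with a pure two-qubit state and extremal POVMs. The state is entangled, for otherwise $P^*$ would be deterministic. An extremal qubit POVM is either trivial, with one element equal to $\1$, or its nonzero elements have rank one and are linearly independent \cite{DAriano}. In particular, $R$ has exactly four nonzero elements.

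\paragraph*{Minkowski vectors.}
Write Bob's conditional states as $\frac12(\xi^0\1+\xi^1X+\xi^2Y+\xi^3Z)$ and his POVM elements as $\zeta^0\1-\zeta^1X-\zeta^2Y-\zeta^3Z$. The probabilities are then Minkowski products
\begin{equation}
\xi\cdot\zeta=\xi^0\zeta^0-\xi^1\zeta^1-\xi^2\zeta^2-\xi^3\zeta^3 .
\end{equation}
Positive operators correspond to vectors in the closed future cone, and rank-one operators to null vectors. The vectors of each of Alice's settings have the same sum $\bar\xi$, and those of each of Bob's have the same sum $\bar\zeta$. In our realization both sums are timelike, and $\bar\xi\cdot\bar\zeta=1$.

Conversely, take any such families in the future cone of any Lorentzian form on $\R^4$, with $\bar\zeta$ timelike and $\bar\xi\neq0$. The numbers $\xi\cdot\zeta/\bar\xi\cdot\bar\zeta$ form a two-qubit behavior, because a change of basis and a rescaling bring the form to the standard one and $\bar\zeta$ to $(1,0,0,0)$.

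The four vectors of $R$ span $\R^4$. Extremality of $P^*$ has two further consequences.

First, Bob's vectors span $\R^4$. Otherwise they are all orthogonal to some spacelike vector. Removing the component along that vector from each of Alice's vectors keeps them in the cone and leaves $P^*$ unchanged. The vectors of $R$ then satisfy a nontrivial relation $\sum_at_a\xi_a=0$. Rescaling them by $1\pm\varepsilon t_a$ writes $P^*$ as the average of two behaviors with different marginals. (A similar planar reduction appears in the prepare-and-measure scenario \cite{Roch}.)

Second, a symmetric bilinear form $E$ with $E(w,w)=0$ for every null vector $w$ of the realization is a multiple of the Minkowski form $\eta$. To see this, subtract a multiple of $\eta$ so that $E(\bar\xi,\bar\zeta)=0$. For small $\varepsilon$, the forms $\eta\pm\varepsilon E$ are Lorentzian and have all our vectors in their future cones. They define two behaviors with average $P^*$, which must coincide. Since the vectors of each party span $\R^4$, this gives $E=0$.

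\paragraph*{The second-order condition.}
Let $w^*=(\xi^*,\zeta^*)$ be the list of the $n$ nonzero null vectors, that is, the nonzero vectors of the nontrivial settings. We now vary this list. Zero vectors stay zero, and the vector of a trivial setting follows $\bar\xi$ or $\bar\zeta$.

Let $\Lambda\subset\R^n$ consist of the lists of numbers whose sums over outcomes agree among Alice's nontrivial settings and, separately, among Bob's. Each party has at least one such setting and there are at most six in total, so
\begin{equation}\label{count}
\dim\Lambda\geq n-4 .
\end{equation}
Every $w\in\Lambda\otimes\R^4$ near $w^*$ with $w_i\cdot w_i=0$ for all $i$ defines a behavior $P(w)\in\mathcal C$.

These $n$ constraints have independent differentials at $w^*$. Indeed, suppose $\sum_i\nu_iw_i^*\cdot\delta_i=0$ for all $\delta\in\Lambda\otimes\R^4$. Taking $\delta$ with opposite entries at two outcomes $i,i'$ of one setting gives $\nu_iw_i^*=\nu_{i'}w_{i'}^*$, and hence $\nu_i=0$. Near $w^*$ the constraints therefore define a manifold, whose tangent space $\mathcal T$ has codimension $n$.

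Since $f$ is affine, $J(\xi,\zeta)=(\bar\xi\cdot\bar\zeta)\,f(P(w))$ is a linear combination of the products $\xi_i\cdot\zeta_j$. On the manifold it has the local minimum $0$ at $w^*$. So there are Lagrange multipliers $\nu_i$ for which the quadratic form
\begin{equation}
\mathcal L(w)=J(w)+\sum_i\nu_i\,w_i\cdot w_i
\end{equation}
on $\Lambda\otimes\R^4$ is stationary at $w^*$. It can be written as $M\otimes\eta$ with $M$ a symmetric form on $\Lambda$. Stationarity means $w^*\in\ker M\otimes\R^4$. Because the $w_i^*$ span $\R^4$, we have $\dim\ker M\geq4$. Expanding Eq.~\eqref{growth} to second order along curves in the manifold gives
\begin{equation}\label{hessian}
\mathcal L(\delta)\geq\|dP(\delta)\|^2\quad\text{for all }\delta\in\mathcal T .
\end{equation}

Choose an $M$-orthogonal basis $\{e_s\}$ of a complement of $\ker M$. For each $s$, choose a timelike or spacelike $x_s\in\R^4$ such that $\mathcal L(e_s\otimes x_s)<0$. Let $\mathcal W$ be the span of these vectors and $\ker M\otimes\R^4$. By Eq.~\eqref{count},
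\begin{equation}
\dim\mathcal W=\dim\Lambda+3\dim\ker M\geq n+8,\qquad\text{so}\qquad\dim(\mathcal W\cap\mathcal T)\geq8 .
\end{equation}
On $\mathcal W$, the form $\mathcal L$ is nonpositive and vanishes only on $\ker M\otimes\R^4$. By Eq.~\eqref{hessian}, $\mathcal W\cap\mathcal T$ is contained both in $\ker M\otimes\R^4$ and in $\mathcal T_0=\{\delta\in\mathcal T:dP(\delta)=0\}$.

\paragraph*{The contradiction.}
For $\delta\in\mathcal T_0$ there is a number $\kappa$ such that
\begin{equation}
\delta\xi_i\cdot\zeta_j^*+\xi_i^*\cdot\delta\zeta_j=\kappa\,\xi_i^*\cdot\zeta_j^*\quad\text{for all }i,j .
\end{equation}
The vectors of each party span $\R^4$. Hence there is a linear map $K$ with $\delta\xi_i=K\xi_i^*$ and $\delta\zeta_j=(\kappa-K')\zeta_j^*$, where $K'$ is the Minkowski adjoint. Tangency says that $w_i^*\cdot Kw_i^*=0$ for all $i$. By the second consequence of extremality, $K+K'$ is a multiple of the identity. This leaves seven parameters for $K$ and one for $\kappa$, so $\dim\mathcal T_0\leq8$. Therefore
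\begin{equation}
\mathcal T_0=\mathcal W\cap\mathcal T\subset\ker M\otimes\R^4 .
\end{equation}

The direction $(\xi^*,0)$ only rescales Alice's vectors, so it belongs to $\mathcal T_0$. Thus $\mathcal L(\xi^*,\zeta)=\mathcal L(0,\zeta)$, which means $J(\xi^*,\zeta)=0$, whenever $(0,\zeta)\in\Lambda\otimes\R^4$. Choose $\zeta$ by assigning $\bar\zeta^*$ to one outcome of each of Bob's settings and zero to the others. This defines a behavior $P'\in\mathcal C$ with $f(P')=0$, so $P'=P^*$ by Eq.~\eqref{growth}. But Bob's outcomes are deterministic in $P'$, whereas in $P^*$ he performs a nontrivial measurement on a full-rank state. This contradiction proves $P^*\in\mathcal D$ and completes the proof of the theorem.

\section{Conclusions}
Maximal local DI randomness requires exactly seven settings for qubits and exactly five in every higher dimension. The EBI protocol of Ref.~\cite{Andersson} is thus one setting short of optimal. In our qubit protocol each party measures a complete set of mutually unbiased bases, but the POVM that generates the randomness is not symmetric. For $d\geq4$, Bob needs only the computational and Fourier bases.

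The lower bounds apply to every use of the statistics, and so to every Bell inequality. Our tests impose several linear equalities, and we do not know whether the maximal violation of a single inequality can replace them with the same settings. We have also not decided whether the seven qubit settings can be divided differently between the parties, or whether the same minima hold for each partially entangled state of full Schmidt rank. Finally, like the analytic results of Refs.~\cite{Andersson,Farkas}, our security statement concerns exact statistics. Its tolerance to noise remains to be quantified.

\end{document}
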